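\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\numberwithin{equation}{section}

\begin{document}

\title[20V model and holey Aztec squares]{Twenty-Vertex model and holey Aztec squares:\\ arbitrary spectral parameters and arbitrary holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Guitter proved that the Twenty-Vertex model with domain wall boundaries has as many configurations as there are quarter-turn symmetric domino tilings of an Aztec-like square with a cross-shaped hole. We extend their theorem in two directions. First, we lift it to an identity of partition functions for the whole integrable family of weights, with arbitrary anisotropy and an independent spectral parameter on every lattice line. Each domino then carries a single sine or cosine. Second, for a central hole of any size, we show that the symmetric tilings with $k$ Schr\"oder paths are equinumerous to the Twenty-Vertex configurations of a trapezoid with two free sides in which $k$ paths leave on the right.
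\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Alternating Sign Matrices (ASM) are the configurations of the six-vertex (6V) model with domain wall boundary conditions (DWBC). They are equinumerous to Descending Plane Partitions (DPP), which are lozenge tilings of a cone, and the equality survives several refinements \cite{BDZ1,BDZ2}. Di Francesco and Guitter \cite{DFG} discovered a counterpart on the triangular lattice. They proved that the sequence
\[
A_n=1,\ 3,\ 23,\ 433,\ 19705,\ \dots
\]
counts both the configurations of the Twenty-Vertex (20V) model with DWBC on an $n\times n$ grid and the quarter-turn symmetric domino tilings of a holey Aztec square $\cA_n$. They also matched one boundary statistic on each side.

Their theorem concerns uniform weights, whereas the 20V model belongs to an integrable family with an anisotropy parameter and $4n-1$ spectral parameters. The tilings have natural parameters of their own. They are encoded by non-intersecting Schr\"oder paths, and \cite[Section 8.1]{DFG} asks for 20V interpretations of a weight $\gamma$ per diagonal step and of a weight $\theta$ per path. It also raises the question of further refinements. Debin, Di Francesco and Guitter \cite{DDG} later related the $\gamma$-weighted tilings to a homogeneous 6V model. Other subsequent enumerations, such as \cite{DF,Yoshida}, deal with different boundary conditions and different objects. To our knowledge, the general inhomogeneous model, the weight $\theta$ and larger holes have not been treated.

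Our first result (Theorem~\ref{thm:spectral}) covers the whole integrable family. It reads
\[
Z^{20V}_n=\sin\eta\ \sum_{T}\ \prod_{\delta}w(\delta).
\]
Here $T$ runs over the symmetric tilings of the same domain $\cA_n$, and $\delta$ runs over the dominos of $T$ in one quadrant. The weight $w(\delta)$ is the sine or cosine of $\eta$ plus a difference of two spectral parameters. The theorem of \cite{DFG} is the case where $\eta=\pi/4$ and all spectral parameters vanish. Other specializations give the $\gamma$-deformation, and a double refinement involving a new statistic on tilings. As in \cite{BDZ1,DFG}, we compare the Izergin--Korepin determinant with a determinant of paths. We do so before taking any homogeneous limit, using the discrete exponential functions familiar from Kenyon's isoradial dimers \cite{Kenyon}.

Our second result (Theorem~\ref{thm:trap}) deals with $\theta$ and with the hole. We replace the cross by a diamond of any radius $m\geq0$, and show that the $\theta$-weighted count of symmetric tilings is the partition function of the uniform 20V model on a trapezoid, with $\theta$ as a boundary weight. For the cross ($m=1$) this is a new 20V model counted by $A_n$, in which the number of Schr\"oder paths can be read on the boundary. The result is a domino analogue of the theorems on alternating sign triangles and trapezoids of Ayyer, Behrend and Fischer \cite{ABF,Fischer}. We follow Fischer's general strategy of combining an antisymmetrizer formula with Littlewood-type sums.

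The plan is the following. Section~\ref{sec:20V} recalls the 20V model and its integrable weights. Section~\ref{sec:tilings} introduces the holey squares and the domino weights. Section~\ref{sec:proof} proves the first result and Section~\ref{sec:trap} the second. Section~\ref{sec:conclusion} lists what remains open.

\section{The 20V model with Domain Wall Boundary Conditions}
\label{sec:20V}

\subsection{Definition of the model}
We view the triangular lattice as $\Z^2$ with horizontal (H), vertical (V) and diagonal (D) edges, directed along $(1,0)$, $(0,-1)$ and $(1,-1)$. Given a finite set of nodes, a \emph{configuration} declares each edge incident to them occupied or empty, so that every node has as many occupied incoming as outgoing edges. The occupied edges form osculating paths. An edge with only one end in the set is \emph{external}.

On the grid $\{1,\dots,n\}^2$, the DWBC require the external edges to be occupied on the West and South sides and empty on the North and East sides. The two external edges of the longest diagonal line are both occupied for DWBC1 and both empty for DWBC2.

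\subsection{Integrable weights}
Fix $\eta$ and set $c=\sin\eta$. Attach parameters $u_1,\dots,u_n$ to the rows from top to bottom, $v_1,\dots,v_n$ to the columns from left to right, and $t_1,\dots,t_{2n-1}$ to the diagonal lines. At a node whose lines carry $u,v,t$, put
\[
\phi_2=\frac\pi4+u-t,\quad \phi_3=\frac\pi4+t-v,\quad \phi_1=\phi_2+\phi_3,\qquad
a_s=\sin(\phi_s+\eta),\quad b_s=\sin\phi_s .
\]
A node visited by at most one path is weighted according to its occupied incoming and outgoing edges:
\begin{equation}\label{eq:20weights}
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c|c|c|c}
\text{empty}&\text{HH}&\text{VV}&\text{DD}&\text{HV, VH}&\text{HD, DH}&\text{VD, DV}\\ \hline
a_1&\dfrac{b_1b_2}{a_2}&\dfrac{b_1b_3}{a_3}&\dfrac{a_1b_2b_3+c^3}{a_2a_3}&c&\dfrac{b_1c}{a_2}&\dfrac{b_1c}{a_3}
\end{array}
\end{equation}
The ten other weights follow by invariance under the exchange of occupied and empty edges. These are the integrable weights of \cite[Section 2]{DFG} and \cite[Section 2]{DDG}, written with angles and divided by $a_2a_3$. At the \emph{uniform point}, where $\eta=\pi/4$ and $u=v=t=0$, they all equal $1/\sqrt2$.

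Let $Z_n^{20V}$ be the sum, over configurations with DWBC1 or with DWBC2, of the product of the node weights. Set
\[
a_{ij}=\cos(\eta+u_i-v_j),\qquad b_{ij}=\cos(u_i-v_j).
\]

\begin{lemma}[\cite{DFG,Izergin}]\label{lem:IK}
For both boundary conditions,
\begin{equation}\label{eq:IK}
Z_n^{20V}=\frac{\prod_{i,j=1}^n a_{ij}b_{ij}}{\prod_{i<j}\sin(u_j-u_i)\sin(v_i-v_j)}\ \det_{1\leq i,j\leq n}\left(\frac{c}{a_{ij}b_{ij}}\right).
\end{equation}
\end{lemma}

\begin{proof}
We recall the unraveling of \cite[Section 3]{DFG}, which does not use homogeneity. Multiplied by $a_2a_3$, the weight of a node is the partition function of three 6V crossings with weights $(a_s,b_s,c)$, and these satisfy the Yang--Baxter equation. Push the diagonal lines with occupied ends out of the grid to the Southwest, and the others to the Northeast. The boundary conditions force all the expelled crossings to be of type $a$, so they contribute exactly $a_2a_3$ per original node. What remains is the 6V model with DWBC and weights $(a_{ij},b_{ij},c)$. Its partition function is the Izergin--Korepin determinant \eqref{eq:IK}.
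\end{proof}

\section{Quarter-turn symmetric Domino tilings of holey Aztec squares}
\label{sec:tilings}

\subsection{The domains}
A \emph{cell} is a square tilted by $45^\circ$, identified with its center $(X,Y)\in\Z^2$, where $X\equiv Y \pmod 2$. A domino consists of two cells differing by $(\pm1,\pm1)$. We call it \emph{rising} if they differ by $\pm(1,1)$, and \emph{falling} otherwise.

For $n\geq1$ and $m\geq0$, put $R=2n+m-2$. Let $\cA_{n,m}$ be the union of the block
\[
\mathcal F=\{(X,Y):\ m<X\leq R,\ \ -m\leq Y\leq R+1\}
\]
and its three images under the powers of the quarter-turn $(X,Y)\mapsto(-Y,X)$. The four blocks are disjoint. They surround a hole made of the $m^2+(m+1)^2$ cells with $|X|,|Y|\leq m$. For $m=1$ the hole is a cross, and $\cA_{n,1}$ is the domain $\cA_n$ of \cite{DFG}. A tiling is \emph{symmetric} if it is invariant under the quarter-turn.

\subsection{Counting the tilings via Schr\"oder paths}
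We extend the encoding of \cite[Section 4]{DFG} to all $m$. The cells of $\mathcal F$ are
\[
I(x,y)=(2x+m,\,2y-m)\qquad\text{and}\qquad O(x,y)=I(x,y)+(-1,1),
\]
for $1\leq x\leq n-1$ and $0\leq y\leq n+m-1$. If a tiling pairs $O(x,y)$ with $I(x',y')\neq I(x,y)$, draw a step from $(x,y)$ to $(x',y')$. The possible steps are $(-1,0)$, $(0,1)$ and $(-1,1)$.

The only cells outside $\mathcal F$ that can be paired with some $O(x,y)$ are the $I(0,m+i)$ with $1\leq i\leq n-1$. Moreover $I(0,m+i)$ is the image of $I(i,0)$ under the quarter-turn. A symmetric tiling $T$ is therefore the same as a subset $S\subset\{1,\dots,n-1\}$ together with vertex-disjoint paths from $(i,0)$ to $(0,m+i)$, $i\in S$, which meet the line $x=0$ only at their ends. We write $k(T)=|S|$ for the number of paths. Throughout, we set
\[
g=g(r)=\frac{1+r}{1-r}.
\]

\begin{prop}\label{prop:LGV}
Summing over the symmetric tilings of $\cA_{n,m}$,
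\begin{equation}\label{eq:M}
\sum_T\theta^{k(T)}=\det({\mathbb I}+\theta M),\qquad M_{ij}=\left.\frac{2\,g^{\,j+m}}{(1-r)^2}\right|_{r^i}\quad(0\leq i,j\leq n-2),
\end{equation}
where $f|_{r^i}$ is the coefficient of $r^i$ in $f$.
\end{prop}

\begin{proof}
The number of paths from $(i+1,0)$ to $(1,y)$ is the coefficient of $r^i$ in $g^y/(1-r)$. A path ending at $(0,m+j+1)$ takes its last step from $(1,m+j)$ or $(1,m+j+1)$. Since $1+g=2/(1-r)$, there are $M_{ij}$ such paths from $(i+1,0)$. By the Lindstr\"om--Gessel--Viennot (LGV) lemma \cite{GV}, each set $S$ contributes $\theta^{|S|}$ times a principal minor of $M$.
\end{proof}

\subsection{Spectral parameters for dominos}
Now take $m=1$, and interleave the row and column parameters of the 20V model:
\[
(\xi_1,\xi_2,\dots,\xi_{2n})=(u_1,v_1,u_2,v_2,\dots,u_n,v_n).
\]
Each orbit of dominos under rotation has exactly one member centered in the first quadrant. Its center is $(\alpha-\frac12,\beta-\frac12)$ for some integers $1\leq\alpha,\beta\leq2n$. We give this domino $\delta$ the weight
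\begin{equation}\label{eq:w}
w(\delta)=\begin{cases}\sin(\eta+\xi_\alpha-\xi_\beta)&\text{if $\delta$ is rising ($\alpha+\beta$ even),}\\ \cos(\eta+\xi_\alpha-\xi_\beta)&\text{if $\delta$ is falling ($\alpha+\beta$ odd).}\end{cases}
\end{equation}
The weight $w(T)$ of a symmetric tiling is the product of $w(\delta)$ over its $n^2-1$ dominos centered in the first quadrant.

\section{The equivalence for arbitrary spectral parameters}
\label{sec:proof}

\begin{thm}\label{thm:spectral}
Let $n\geq1$, and let $\eta$ and the $u_i,v_j,t_l$ be any complex numbers for which the weights \eqref{eq:20weights} are defined. For DWBC1 as well as DWBC2,
\[
Z_n^{20V}=\sin\eta\ \sum_T w(T),
\]
where $T$ runs over the symmetric domino tilings of $\cA_n$.
\end{thm}

At the uniform point every term on either side equals $2^{-n^2/2}$, and we recover the main theorem of \cite{DFG}. By continuity, it suffices to prove Theorem~\ref{thm:spectral} for generic parameters.

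\subsection{Cutting along the axes}
The proof uses a second family of paths. Write
\[
B_{i,j}=(2i-1,2j-1)\quad(1\leq i,j\leq n),\qquad W_{i,j}=(2i,2j)\quad(0\leq i<n,\ 0\leq j\leq n).
\]
Keep the dominos of $T$ centered in the first quadrant. Add the domino $B_{1,1}W_{0,0}$, which lies in the hole and to which \eqref{eq:w} gives the weight $\sin\eta$. This identifies symmetric tilings with the sets of disjoint dominos on these cells such that:
\begin{itemize}
\item all the $B_{i,j}$, all the $W_{i,j}$ with $i,j\geq1$, and $W_{0,0}$ are covered;
\item $W_{0,n}$ is not covered;
\item for each $1\leq j<n$, exactly one of $W_{j,0}$ and $W_{0,j}$ is covered.
\end{itemize}
The weight of the domino containing $B_{i,j}$ depends on its other cell as follows:
\begin{equation}\label{eq:four}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
W_{i-1,j}&W_{i-1,j-1}&W_{i,j}&W_{i,j-1}\\ \hline
a_{ij}&\sin(\eta+u_i-u_j)&\sin(\eta+v_i-v_j)&\cos(\eta+v_i-u_j)
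\end{array}
\end{equation}
In the last three cases, draw a step from $W_{i-1,j}$ to the partner of $B_{i,j}$. Its weight is that of the domino divided by $a_{ij}$.

Let $U$ be the set of $j\geq1$ for which $W_{j,0}$ is covered. The steps form vertex-disjoint paths from the cells $W_{0,j}$, $j\in U\cup\{n\}$, to the cells $W_{i,0}$, $i\in\{0\}\cup U$. Every such family of paths arises exactly once.

Let $P_{ij}$ be the total weight of the paths from $W_{0,j}$ to $W_{i,0}$, and let ${\mathbb J}_{ij}=\delta_{ij}$, where $0\leq i\leq n-1$ and $1\leq j\leq n$. The graph of steps is planar and acyclic, so the LGV lemma gives
\begin{equation}\label{eq:PJ}
\sin\eta\sum_Tw(T)=\prod_{i,j=1}^n a_{ij}\ \sum_U\det P_{\{0\}\cup U,\,U\cup\{n\}}
=\prod_{i,j=1}^n a_{ij}\ \det(P-{\mathbb J}).
\end{equation}
For the last equality, note that the entry ${\mathbb J}_{jj}$ sits in the $(j+1)$-th row and $j$-th column. Its sign in the Laplace expansion is $-1$, which cancels the minus sign in front of ${\mathbb J}$.

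\subsection{From the path determinant to the Izergin--Korepin determinant}
Define
\[
\pi_i(\xi)=\prod_{l=1}^i\frac{\sin(\xi-u_l)}{\cos(\xi-v_l)},\qquad \psi_{i,j}=\pi_i(\xi)\,\pi_j(\xi+\eta)\qquad(0\leq i,j\leq n).
\]

\begin{lemma}\label{lem:harm}
For $1\leq l,j\leq n$, we have $\displaystyle\pi_j(u_l+\eta)=\sum_{i=0}^{n-1}\pi_i(u_l)\,P_{ij}$.
\end{lemma}

\begin{proof}
We claim that for $1\leq i,j\leq n$,
\begin{multline}\label{eq:harm}
a_{ij}\,\psi_{i-1,j}=\sin(\eta+u_i-u_j)\,\psi_{i-1,j-1}\\
+\sin(\eta+v_i-v_j)\,\psi_{i,j}+\cos(\eta+v_i-u_j)\,\psi_{i,j-1}.
\end{multline}
Let $x,x',y,y'$ be the tangents of $\xi-u_i$, $\xi-v_i$, $\xi+\eta-u_j$, $\xi+\eta-v_j$. After division by $\psi_{i-1,j-1}\cos(\xi-u_i)\cos(\xi+\eta-u_j)$, the claim becomes the identity
\[
(1+xy')\,y=(y-x)+(y'-x')\,xy+(1+x'y)\,x .
\]
Now take $\xi=u_l$, so that $\psi_{n,j}=0$ for all $j$. By \eqref{eq:four}, equation \eqref{eq:harm} expresses $\psi$ at $W_{i-1,j}$ as the weighted sum of its values after one step. Iterating from $W_{0,j}$ until the horizontal axis is reached gives $\psi_{0,j}=\sum_iP_{ij}\psi_{i,0}$.
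\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The matrix $L=(\pi_i(u_l))_{1\leq l\leq n,\,0\leq i<n}$ is triangular, with
\[
\det L=\prod_{i<j}\frac{\sin(u_j-u_i)}{b_{ji}}.
\]
Lemma~\ref{lem:harm} and $\pi_n(u_l)=0$ give
\[
\big(L(P-{\mathbb J})\big)_{lj}=\pi_j(u_l+\eta)-\pi_j(u_l).
\]
As a rational function of $e^{2{\rm i}\xi}$, $\pi_j$ is finite at $0$ and $\infty$ and has simple poles. Its partial fraction expansion is
\[
\pi_j(\xi)=\text{const}+\sum_{i=1}^jC_{ij}\tan(\xi-v_i),\qquad C_{jj}=b_{jj}\prod_{i<j}\frac{b_{ij}}{\sin(v_i-v_j)},
\]
where $C_{jj}$ is read at the pole $\xi=v_j+\pi/2$. The constant cancels in the difference above, and
\[
\tan(u_l+\eta-v_i)-\tan(u_l-v_i)=\frac{c}{a_{li}b_{li}}.
\]
Thus $L(P-{\mathbb J})$ is the product of the matrix $\big(c/(a_{li}b_{li})\big)$ and the triangular matrix $C$. Taking determinants,
\[
\det(P-{\mathbb J})=\frac{\prod_{i,j}b_{ij}}{\prod_{i<j}\sin(u_j-u_i)\sin(v_i-v_j)}\,\det\left(\frac{c}{a_{ij}b_{ij}}\right).
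\]
Inserting this in \eqref{eq:PJ} gives the right-hand side of \eqref{eq:IK}.
\end{proof}

\subsection{Refined equivalences}
We give two specializations. The first expresses the $\gamma$-deformation, studied in \cite{DDG} through the 6V model, as a statistic on 20V configurations.

\begin{cor}
On configurations with DWBC1 or DWBC2, the number of nodes of type {\rm VV} or of the complementary type has the same distribution as the number of diagonal Schr\"oder steps on symmetric tilings of $\cA_n$.
\end{cor}

\begin{proof}
Choose homogeneous parameters with $\phi_2=\eta$ and $\phi_3=\pi-3\eta$, and put $\gamma=\sin3\eta/\sin\eta$. All the weights \eqref{eq:20weights} equal $c$, except that of VV, which is $\gamma c$. All the weights \eqref{eq:four} equal $c$, except the last one, which is $\gamma c$. The dominos of this last kind are the diagonal steps of Section~\ref{sec:tilings}. Apply Theorem~\ref{thm:spectral} and let $\eta$ vary.
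\end{proof}

The second follows both ends of the uppermost path. For a configuration with DWBC2, let $e$ be the number of occupied inner vertical edges in the last column. Let $h$ be the number of occupied inner horizontal edges in the top row.

For a symmetric tiling of $\cA_n$, let $e'$ be the number of cells $(2i,2n)$ of the top row that are covered by rising dominos. Let $h'$ be the number of cells $(0,2i)$ of the upper half-axis that are covered by rising dominos. In both cases $1\leq i<n$. Put
\[
Z_n(\tau,\rho)=\sum\tau^{e}\rho^{h},\qquad T_n(\tau,\rho)=\sum\tau^{e'}\rho^{h'}.
\]

\begin{cor}\label{cor:double}
For $n\geq2$,
\[
T_n(\tau,\rho)=Z_n(\tau,\rho)-\frac{(1-\tau)(1-\rho)}{2}\Big(Z_n(\tau,\rho)-A_{n-1}(\tau\rho)^{n-1}\Big).
\]
\end{cor}

The case $\rho=1$ is the refined theorem of \cite{DFG} for DWBC2. The case $\tau=1$ says that $h'$, which is read in the bulk of the tiling, has the same distribution as $h$. The corner term is of the kind that appears for adjacent sides of an ASM \cite{Stroganov}.

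\begin{proof}
Start from the uniform point, free the parameters $u_1$ and $v_n$, and multiply all node and domino weights by $\sqrt2$. Theorem~\ref{thm:spectral} then says that the two weighted sums are equal. Put
\[
\tau=\tan(\tfrac\pi4-v_n),\quad \lambda=\sqrt2\cos(\tfrac\pi4-v_n),\qquad \rho=\tan(\tfrac\pi4+u_1),\quad \mu=\sqrt2\cos(\tfrac\pi4+u_1).
\]
By \eqref{eq:four}, the domino covering $(2i,2n)$ has weight $\lambda\tau$ if it is rising and $\lambda$ otherwise. The orbit of the domino covering $(0,2i)$ has weight $\mu\rho$ if that domino is rising and $\mu$ otherwise. All other weights are $1$, so the tilings sum to $(\lambda\mu)^{n-1}T_n(\tau,\rho)$.

In the 20V model, only the uppermost path visits the top row and the last column. Apart from the Northeast corner, a node of the last column has weight $\lambda$, $\lambda\tau$ or $1$ according as it is empty, straight or a turn. In the top row the corresponding weights are $\mu$, $\mu\rho$ and $1$. An empty corner has weight
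\[
\sqrt2\cos(\tfrac\pi4+u_1-v_n)=\lambda\mu\Big(1-\tfrac12(1-\tau)(1-\rho)\Big).
\]
A visited corner has weight $1$ and forces $e=h=n-1$. Deleting the top row and last column then leaves an arbitrary configuration of size $n-1$ with DWBC1, so this case occurs $A_{n-1}$ times. The formula follows.
\end{proof}

\section{Free boundaries: the number of paths and larger holes}
\label{sec:trap}

\subsection{The 20V model on a trapezoid}
For $N,m\geq0$, consider the set of nodes
\[
\cD_{N,m}=\{(x,s):\ 0\leq s\leq N-1,\ \ -s\leq x\leq m+s+1\}.
\]
Its rows have $m+2,m+4,\dots,m+2N$ nodes from bottom to top. In each row we impose the following conditions on the external edges:
\begin{itemize}
\item the horizontal edge entering the first node is occupied;
\item the vertical edge leaving the first node is free, and is called a \emph{left exit};
\item the diagonal edges leaving the last two nodes are free, and are called \emph{right exits}.
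\end{itemize}
Free edges may be occupied or empty. All other external edges are empty. Thus $N$ osculating paths enter the domain, one per row, and leave through $N$ of the $3N$ exits. Let $Z_{N,m}(\theta)$ count the configurations with a weight $\theta$ per occupied right exit.

\begin{thm}\label{thm:trap}
For all $n\geq1$ and $m,k\geq0$, the number of configurations on $\cD_{n-1,m}$ with $k$ occupied right exits equals the number of symmetric tilings of $\cA_{n,m}$ with $k$ Schr\"oder paths. Equivalently, with $M$ as in \eqref{eq:M},
\[
Z_{n-1,m}(\theta)=\det({\mathbb I}+\theta M).
\]
In particular $Z_{n-1,1}(1)=A_n$.
\end{thm}

\begin{example}
Take $m=1$. One row gives $1+2\theta$. With two rows, the configurations in which the upper path exits from its own row contribute $(1+2\theta)^2$. Otherwise the paths exit from two nodes $x_1<x_2$ of the bottom row, and the upper path has $2(x_2-x_1+1)$ ways to come down. This adds $10\theta+4\theta^2$, so $Z_{2,1}=1+14\theta+8\theta^2$. With three rows one finds $Z_{3,1}=1+80\theta+288\theta^2+64\theta^3$. At $\theta=1$ these are $3$, $23$ and $433$.
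\end{example}

\subsection{Configurations with prescribed exits}
Put $\Omega(r,r')=1-r+r'+rr'$ and $g_i=g(r_i)$. For functions $f_1,\dots,f_N$ of one variable, define
\[
[f_1,\dots,f_N]=\sum_{\sigma\in S_N}\ \prod_{i=1}^Nf_i(r_{\sigma(i)})\prod_{i<j}\frac{\Omega(r_{\sigma(i)},r_{\sigma(j)})}{r_{\sigma(j)}-r_{\sigma(i)}}.
\]
In the variables $g_i$, this is the kernel of the signed Gelfand--Tsetlin enumerations of Fischer and Schreier-Aigner \cite{FSA}, which Yoshida \cite{Yoshida} has connected to the 20V model on quadrangles.

If the $f_i$ are power series, so is $[f_1,\dots,f_N]$, and we denote its constant term by $\langle f_1,\dots,f_N\rangle$. This is the coefficient of $r_2r_3^2\cdots r_N^{N-1}$ in the antisymmetrization of $\prod_i f_i(r_i)\prod_{i<j}\Omega(r_i,r_j)$. Hence
\begin{equation}\label{eq:vanish}
\langle f_1,\dots,f_N\rangle=0\quad\text{if some $f_i$ is divisible by $r^N$.}
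\end{equation}
Sorting the permutations according to the function that receives $r_N$ gives
\begin{equation}\label{eq:zero}
[f_1,\dots,f_N]\Big|_{r_N=0}=\prod_{j<N}(1+r_j)\ \sum_{i=1}^Nf_i(0)\left[\frac{f_1}{-rg},\dots,\frac{f_{i-1}}{-rg},\frac{f_{i+1}}{r},\dots,\frac{f_N}{r}\right].
\end{equation}
Sorting them according to the set of variables received by the last $k$ functions gives
\begin{equation}\label{eq:split}
[f_1,\dots,f_N]=\sum_{|J|=k}[f_1,\dots,f_{N-k}](r_I)\ [f_{N-k+1},\dots,f_N](r_J)\prod_{i\in I,\,j\in J}\frac{\Omega(r_i,r_j)}{r_j-r_i},
\end{equation}
where $I$ is the complement of $J$ in $\{1,\dots,N\}$.

Write $f_1\otimes f_2\otimes\cdots$ for $f_1(r_1)f_2(r_2)\cdots$, and extend the bracket linearly to functions of several variables. Call a function \emph{null} if it is a sum of terms
\[
K_j\cdot(\text{a function symmetric in $r_j,r_{j+1}$}),
\]
where
\[
K_j=1+g_j-g_{j+1}+g_jg_{j+1}=\frac{2\,\Omega(r_{j+1},r_j)}{(1-r_j)(1-r_{j+1})}.
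\]
The bracket of such a term vanishes, because its summands cancel in pairs. A null function stays null when further tensor factors are added on either side.

Order the vertical and diagonal edges arriving in a given row from left to right. Two of them arrive at abscissa $x$: first the diagonal from $x-1$, then the vertical from $x$. Let $o(\epsilon)$ be the abscissa of the upper end of an edge $\epsilon$. Given $x_1\leq\dots\leq x_\ell$, call a sequence of edges $\epsilon_1<\dots<\epsilon_{\ell-1}$ \emph{admissible} if each $\epsilon_j$ arrives in the interval $[x_j,x_{j+1}]$.

\begin{lemma}\label{lem:row}
Let $\ell\geq1$, suppose that no value occurs more than twice among the $x_j$, and put $p_x=g^x/r$. Up to a null function,
\[
\sum_{\epsilon\ \rm admissible}g^{o(\epsilon_1)}\otimes\dots\otimes g^{o(\epsilon_{\ell-1})}
=\sum_{i=1}^\ell\ \bigotimes_{j<i}(-p_{x_j-1})\otimes\bigotimes_{j>i}p_{x_j}.
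\]
\end{lemma}

\begin{proof}
Call $j$ a \emph{gap} if $x_j<x_{j+1}$. We have $g^{x-1}+g^x=p_x-p_{x-1}$. For a gap $j$, the edges arriving strictly between $x_j$ and $x_{j+1}$ therefore contribute $p_{x_{j+1}-1}-p_{x_j}$, and they put no constraint on the other edges.

Split the choices for a gap into two groups. The first is \emph{attached to $x_j$}, and consists of the term $-p_{x_j}$ and the two edges arriving at $x_j$. The second is \emph{attached to $x_{j+1}$}, and consists of the term $p_{x_{j+1}-1}$ and the two edges arriving at $x_{j+1}$. Once a group is selected for each gap, the sum factorizes over the distinct values $x$ of the sequence.

Fix such an $x$. Write $p=p_{x-1}$, $q=p_x$, $d=g^{x-1}$, $v=g^x$, and omit the signs $\otimes$. Set
\[
\cN=dv-pp+pq-qq=-\tfrac12(1+r_1r_2)\,K_1\cdot pp,
\]
which is null. The factor of $x$ depends on which of the neighboring gaps are attached to it:
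\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\text{neither}&\text{left gap only}&\text{right gap only}&\text{both}\\ \hline
x\text{ simple}&1&q&-p&\cN\\
x\text{ double}&q-p&qq+\cN&pp+\cN&pdv-(qq+\cN)q
\end{array}
\]
Modulo $p\cN$ and $\cN q$, the last entry is $ppp-ppq+pqq-qqq$. This is also null, because
\[
2(1-g_3+g_2g_3-g_1g_2g_3)=(1-g_3)K_1+(1-g_1)K_2 .
\]
We may thus discard all selections in which some value has both gaps attached. In each remaining selection, exactly one value has no gap attached. The smaller values have only their right gap attached, and the larger values only their left gap. By the table, this selection gives the one or two terms on the right-hand side for which $x_i$ is the distinguished value.
\end{proof}

\begin{prop}\label{prop:exits}
Choose $N$ exits of $\cD_{N,m}$. List the left ones from top to bottom, then the right ones from bottom to top, and from left to right within a row. Attach the function $(-r)^s$ to a left exit in row $s$, and $g^xr^s$ to a right exit leaving $(x,s)$. If $f_1,\dots,f_N$ is the resulting list, then exactly $\langle f_1,\dots,f_N\rangle$ configurations occupy these exits.
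\end{prop}

\begin{proof}
We prove a more general statement about the rows $s,\dots,N-1$, by descending induction on $s$. Prescribe the occupied exits above row $s$ and the occupied vertical and diagonal edges leaving row $s$, with $N-s$ edges in all. List the latter from left to right, between the left and the right exits. To a prescribed edge leaving $(x,s+y)$, attach $g^x(-rg)^y$ if it is a left exit and $g^xr^y$ otherwise. We claim that the number of configurations on these rows is $\langle\,\cdot\,\rangle$ of this list. The proposition is the case $s=0$.

For $s=N-1$ both sides equal $1$. For $s<N-1$, let $x_1\leq\dots\leq x_\ell$ be the abscissas from which the prescribed edges leave row $s$. Their functions $g^{x_i}$ have constant term $1$, and all other functions in the list vanish at $0$. If $\ell=0$, the bracket has constant term $0$ by \eqref{eq:zero}. There is also no configuration, since the path entering row $s$ cannot leave.

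Let $\ell\geq1$. The horizontal edges of row $s$ are determined by the occupied edges arriving from above. They each carry $0$ or $1$ path exactly when these edges form an admissible sequence. Now apply \eqref{eq:zero}. The functions of the exits above row $s$ are divided by $-rg$ on the left and by $r$ on the right, which replaces $s$ by $s+1$ in their definition. Between them stands the right-hand side of Lemma~\ref{lem:row}, which we may replace by the sum over admissible sequences. Taking constant terms and using the induction hypothesis proves the claim.
\end{proof}

\subsection{Summing over the exits}
Set
\[
F(r,r')=\frac{1-rr'}{1-r-r'-rr'},\qquad F_{ij}=F(r_i,r_j).
\]
Let $\cL_k$ be the sum of $[(-r)^{s_1},\dots,(-r)^{s_k}]$ over $s_1>\dots>s_k\geq0$. Let $\cR_k$ be the sum of $[f_1,\dots,f_k]$ over the subsequences of length $k$ of
\[
1,\ g,\ rg,\ rg^2,\ r^2g^2,\ r^2g^3,\ \dots
\]
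Both sums converge as formal power series. The first formula below is a case of the Littlewood-type identities used in \cite{Fischer,FSA}, and we include its proof for completeness.

\begin{lemma}\label{lem:sums}
We have
\[
\cL_k=\prod_{i=1}^k\frac1{1+r_i}\ \prod_{i<j}\frac1{F_{ij}},\qquad
\cR_k=2^{\binom k2}\prod_{i=1}^k\frac{2}{1-r_i^2}\ \prod_{i\leq j}F_{ij}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. A superscript $(i)$ means that the variable $r_i$ is omitted.

\emph{The left sum.} Separating the terms with $s_k=0$ and using \eqref{eq:split},
\[
\Big(1-\prod_j(-r_j)\Big)\cL_k=\sum_i\cL_{k-1}^{(i)}\prod_{j\neq i}\frac{-r_j\,\Omega(r_j,r_i)}{r_i-r_j}.
\]
With $y_j=r_j/g_j$, direct computation gives
\[
\frac{-r_j\,\Omega(r_j,r_i)F_{ij}}{r_i-r_j}=\frac{r_j^2y_i+y_j}{y_j-y_i},\qquad 1-y_j=\frac{1+r_j^2}{1+r_j}.
\]
Let $\Pi_i$ be the product of the first expression over $j\neq i$. The claimed formula satisfies the recursion if and only if
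\[
1-\prod_j(-r_j)=\sum_i(1+r_i)\,\Pi_i .
\]
This follows by computing $G(0)-G(1)$ from both sides of the partial fraction expansion
\[
G(y)=\prod_j\frac{r_j^2y+y_j}{y_j-y}=G(\infty)+\sum_i\frac{(1+r_i^2)\,y_i}{y_i-y}\,\Pi_i .
\]

\emph{The right sum.} Define $\cR'_k$ in the same way from the sequence $1,r,rg,r^2g,r^2g^2,\dots$. Removing the first term of the sequence for $\cR$ leaves $g$ times the sequence for $\cR'$. Removing the first term of the sequence for $\cR'$ leaves $r$ times the sequence for $\cR$. Hence
\begin{align*}
\cR_k&=\cR'_k\prod_jg_j+\sum_i\cR_{k-1}^{\prime\,(i)}\prod_{j\neq i}\frac{g_j\,\Omega(r_i,r_j)}{r_j-r_i},\\
\cR'_k&=\cR_k\prod_jr_j+\sum_i\cR_{k-1}^{(i)}\prod_{j\neq i}\frac{r_j\,\Omega(r_i,r_j)}{r_j-r_i}.
\end{align*}
This system determines $\cR_k$ and $\cR'_k$, since $1-\prod_j r_jg_j$ is invertible. We check that it is solved by the claimed $\cR_k$ together with $\cR'_k=2^{\binom k2}\prod_{i\leq j}F_{ij}$.

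With $z_j=g_j^{-2}$ and $\beta_j=1-2r_j-r_j^2$, direct computation gives
\begin{gather*}
\frac{(1+r_j)^2\,\Omega(r_i,r_j)}{4\,(r_j-r_i)\,F_{ij}}=\frac{z_i-r_j^2}{z_i-z_j},\qquad z_j-r_j^2=\frac{(1+z_j)\beta_j}{2},\\
1-z_j=\frac{4r_j}{(1+r_j)^2},\qquad 1+z_j=\frac{2(1+r_j^2)}{(1+r_j)^2}.
\end{gather*}
Let $\Pi'_i$ be the product of the first expression over $j\neq i$. The two equations of the system become
\[
1=\prod_j\frac{(1+r_j)^2}{2}+\sum_i\frac{\beta_i}{2}\,\Pi'_i,\qquad
\prod_j\frac{1-r_j^2}{1-z_j}=\prod_j\frac{(1+r_j)^2}{2}+\sum_i\frac{\beta_i}{1-z_i}\,\Pi'_i .
\]
They follow by computing $H(-1)$ and $H(1)-H(-1)$, respectively, from
\[
H(z)=\prod_j\frac{z-r_j^2}{z-z_j}=1+\sum_i\frac{(1+z_i)\,\beta_i}{2\,(z-z_i)}\,\Pi'_i . \qedhere
\]
\end{proof}

\subsection{Identification with the tiling determinant}
The pair factors in the two sums of Lemma~\ref{lem:sums} are inverse to each other, up to a constant. This is what produces a determinant.

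\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Let $N=n-1$, and sum Proposition~\ref{prop:exits} over the exits. By \eqref{eq:vanish}, we may let their row indices range over all $s\geq0$. By \eqref{eq:split}, $Z_{N,m}(\theta)$ is then the constant term of
\[
\Sigma=\sum_{I\sqcup J=\{1,\dots,N\}}\theta^{|J|}\,\cL_{|I|}(r_I)\,\cR_{|J|}(r_J)\prod_{j\in J}g_j^m\prod_{i\in I,\,j\in J}\frac{\Omega(r_i,r_j)}{r_j-r_i}.
\]
Lemma~\ref{lem:sums} gives
\[
\cL_{|I|}(r_I)\,\cR_{|J|}(r_J)=\cL_N(r_1,\dots,r_N)\ 2^{\binom{|J|}2}\prod_{j\in J}\Big(\frac{2}{1-r_j}\prod_{l=1}^NF_{jl}\Big).
\]
Next, let $\Delta=\prod_{i<j}(r_j-r_i)$. Let $\Delta_J$ be obtained from $\Delta$ by replacing $r_j$ with $g_j$ for all $j\in J$. We have
\[
g_j-r_i=\frac{\Omega(r_i,r_j)}{1-r_j},\qquad g_j-g_i=\frac{2(r_j-r_i)}{(1-r_i)(1-r_j)},
\]
and therefore
\[
\frac{\Delta_J}{\Delta}=2^{\binom{|J|}2}\prod_{j\in J}(1-r_j)^{1-N}\prod_{i\in I,\,j\in J}\frac{\Omega(r_i,r_j)}{r_j-r_i}.
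\]
By multilinearity of the determinant in its rows,
\[
\Sigma=\cL_N\cdot\frac{1}{\Delta}\det_{\substack{1\leq i\leq N\\ 0\leq j<N}}\Big(r_i^{\,j}+\theta\,\kappa(r_i)\,g_i^{\,j}\Big),\qquad
\kappa(r)=2\,g^m(1-r)^{N-2}\prod_{l=1}^NF(r,r'_l),
\]
where the auxiliary variables are set to $r'_l=r_l$.

With the $r'_l$ kept independent, the quotient of the determinant by $\Delta$ is a power series in all the $r_i$ and $r'_l$. We may thus compute the constant term by first setting all $r'_l=0$. As $F(r,0)=1/(1-r)$, this turns $\kappa$ into $2g^m/(1-r)^2$.

Finally, $\cL_N$ has constant term $1$, and for any power series $f_0,\dots,f_{N-1}$ the constant term of $\det(f_j(r_i))/\Delta$ is $\det(f_j|_{r^i})_{0\leq i,j<N}$. We obtain $Z_{N,m}(\theta)=\det({\mathbb I}+\theta M)$, and Proposition~\ref{prop:LGV} concludes the proof.
\end{proof}

Knowing the dependence on $\theta$ also lets us remove the symmetry condition on the tilings.

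\begin{cor}
The domain $\cA_{n,m}$ has $|Z_{n-1,m}({\rm i})|^2$ half-turn symmetric domino tilings, and $\prod_{\zeta^4=-1}Z_{n-1,m}(\zeta)$ domino tilings in all.
\end{cor}

\begin{proof}
In an arbitrary tiling each of the four blocks carries its own family of paths, and the ends in one block are the starts in the next. By the LGV lemma and the Cauchy--Binet formula, the two numbers are $\det({\mathbb I}+M^2)$ and $\det({\mathbb I}+M^4)$. Factor them and apply Theorem~\ref{thm:trap}.
\end{proof}

\section{Discussion/Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:spectral} shows that the correspondence of \cite{DFG} does not depend on homogeneity or on a root of unity. Its proof also accounts for the shape of $\cA_n$. The function $\pi_0$ is constant and drops out of the difference $\pi_j(\xi+\eta)-\pi_j(\xi)$, which corresponds to the hole. The function $\pi_n$ vanishes at all the $u_l$, which corresponds to the outer boundary.

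Some questions are not settled here. Theorem~\ref{thm:trap} realizes the weight $\theta$ on a trapezoid, and we do not know a natural statistic on the DWBC square itself with the distribution of $k(T)$. That theorem is also proved only for uniform bulk weights, so we do not obtain $\theta$ and $\gamma$ simultaneously. Finally, both proofs are algebraic, and neither gives the direct bijection asked for in \cite{DFG}.

\begin{thebibliography}{BDZ13}\bibitem[ABF20]{ABF} A.~Ayyer, R.~E.~Behrend and I.~Fischer, \emph{Extreme diagonally and antidiagonally symmetric alternating sign matrices of odd order}, Adv. Math. \textbf{367} (2020), 107125.

\bibitem[BDZ12]{BDZ1} R.~E.~Behrend, P.~Di~Francesco and P.~Zinn-Justin, \emph{On the weighted enumeration of alternating sign matrices and descending plane partitions}, J. Combin. Theory Ser. A \textbf{119} (2012), 331--363.

\bibitem[BDZ13]{BDZ2} R.~E.~Behrend, P.~Di~Francesco and P.~Zinn-Justin, \emph{A doubly-refined enumeration of alternating sign matrices and descending plane partitions}, J. Combin. Theory Ser. A \textbf{120} (2013), 409--432.

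\bibitem[DDG20]{DDG} B.~Debin, P.~Di~Francesco and E.~Guitter, \emph{Arctic curves of the twenty-vertex model with domain wall boundaries}, J. Stat. Phys. \textbf{179} (2020), 33--89, arXiv:1910.06833.

\bibitem[DF21]{DF} P.~Di~Francesco, \emph{Twenty Vertex model and domino tilings of the Aztec triangle}, Electron. J. Combin. \textbf{28}(4) (2021), P4.38.

\bibitem[DFG20]{DFG} P.~Di~Francesco and E.~Guitter, \emph{Twenty-Vertex model with domain wall boundaries and domino tilings}, Electron. J. Combin. \textbf{27}(2) (2020), P2.13, arXiv:1905.12387.

\bibitem[Fis19]{Fischer} I.~Fischer, \emph{A constant term approach to enumerating alternating sign trapezoids}, Adv. Math. \textbf{356} (2019), 106792.

\bibitem[FSA24]{FSA} I.~Fischer and F.~Schreier-Aigner, \emph{$(-1)$-enumerations of arrowed Gelfand--Tsetlin patterns}, European J. Combin. \textbf{120} (2024), 103979.

\bibitem[GV85]{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

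\bibitem[Ize87]{Izergin} A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume}, Sov. Phys. Dokl. \textbf{32} (1987), 878--879.

\bibitem[Ken02]{Kenyon} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. \textbf{150} (2002), 409--439.

\bibitem[Str06]{Stroganov} Yu.~G.~Stroganov, \emph{Izergin--Korepin determinant at a third root of unity}, Theoret. and Math. Phys. \textbf{146} (2006), 53--62.

\bibitem[Yos26]{Yoshida} A.~Yoshida, \emph{A probabilistic bijection between twenty-vertex configurations with a free west boundary and Gelfand--Tsetlin patterns avoiding three equal entries in a row}, arXiv:2605.21151 (2026).

\end{thebibliography}

\end{document}
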